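\documentclass[10pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{propos}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Tw}{Tw}
\def\Z{\mathbb Z}
\def\kk{\mathrm k}
\def\D{\mathfrak D}
\def\C{\mathfrak C}
\def\m{\mathfrak m}
\def\bB{\mathbf B}
\def\bE{\mathbf E}
\def\bG{\mathbf G}
\def\oW{\overline W}

\begin{document}
\title{Faithful actions of braid groups by spherical twists in periodic categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

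\begin{abstract}
We study twists along even-dimensional spherical objects in an enhanced triangulated category over an algebraically closed field of characteristic zero, allowing the category to be only $\Z/2$-graded. For configurations of type $D_{2k}$, $\widetilde D_n$ or $\widetilde E_n$, the braid group action is faithful (modulo the centre in type $D_{2k}$) if and only if no object of the configuration is split-generated by the others. For every ADE-configuration it is faithful modulo the centre as soon as three scalars vanish, and two suffice in types $E_7$ and $E_8$.
\end{abstract}
\maketitle

\section{Introduction}

Seidel and Thomas \cite{ST} associated to a $\Gamma$-configuration of $\omega$-spherical objects an action of the generalized braid group $B_\Gamma$, and proved it faithful for $\Gamma=A_n$ and $\omega\ge2$. Brav and Thomas \cite{BT} treated all ADE diagrams for $\omega=2$, and Nordskova and Volkov \cite{NV} treated all ADE diagrams for all $\omega\ne1$. Beyond Dynkin type, a recent theorem of OpenAI \cite{OAI} computes certain stabilizers for the action of an arbitrary Artin group on graded complexes over a zigzag algebra.

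All these proofs read a braid off from the extreme degrees of an object, so they need a $\Z$-grading. But spherical objects are common in categories of matrix factorizations and in monotone Fukaya categories, where the shift is periodic and there are no extreme degrees. Keating's theorem on free groups generated by two twists \cite{Ke} does not use a grading. For ADE-configurations the closest result is due to Kim \cite{Ki}: the kernel of the action on a $\Z/2$-graded category is central, provided that the category and the objects carry an infinitesimal grading in which the objects have a common integer dimension different from $1$. He recovers a genuine grading from this hypothesis and then applies \cite{NV}.

In this paper no grading is recovered. Let $\D$ be a $\Z/N$-graded enhanced triangulated category over an algebraically closed field $\kk$ of characteristic zero, where $N\ge0$ is even, and let $\{P_i\}_{i\in\Gamma_0}$ be a $\Gamma$-configuration of $\omega$-spherical objects in $\D$, where $\omega$ is even. If $\Gamma$ is a Dynkin diagram, we attach to the higher products of the configuration a power series
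$$W=c_xx+c_yy+c_UU+(\text{terms of order at least two})\ \in\ \kk[[x,y,U]],$$
called a \emph{potential}. Here $z^2+g(x,y)=0$ is the Kleinian singularity of type $\Gamma$. The three linear coefficients are computed from finitely many higher products.

\begin{theorem}\label{thm1}
Let $\Gamma$ be an ADE diagram with at least two vertices, and let $W$ be a potential of the configuration.
\begin{enumerate}
\item If $c_x=c_y=c_U=0$, then the kernel of $B_\Gamma\to\Aut(\D)$ is central.
\item If $\Gamma$ is $D_{2k}$, $E_7$ or $E_8$, then $c_x=c_y=0$ suffices.
\item If $\Gamma=D_{2k}$, then the following are equivalent: the kernel is central; $c_x=c_y=0$; no $P_i$ is split-generated by the other objects of the configuration.
\end{enumerate}
\end{theorem}

The centre has to be set aside, because it acts on the $P_i$ by shifts and the shift may have finite order. For extended Dynkin trees the answer is complete.

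\begin{theorem}\label{thm2}
Let $\Gamma$ be $\widetilde D_n$, $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$, let $0$ be an extending vertex, and let $\Delta$ be the Garside element of the Dynkin diagram $\Gamma\setminus\{0\}$. The following are equivalent:
\begin{enumerate}
\item the action of $B_\Gamma$ on $\D$ is faithful;
\item no $P_i$ is split-generated by the other objects of the configuration;
\item $t_\Delta^2P_0$ is not isomorphic to a shift of $P_0$.
\end{enumerate}
\end{theorem}

Both outcomes occur (Corollary \ref{mf}). Degree considerations often force the linear coefficients to vanish. In types $D$ and $E$ they do so for $N=0$, which is the setting of \cite{NV}, and for all but an explicit finite set of periods $N$ once $\Gamma$ and $\omega$ are fixed. In types $D_{2k}$, $E_7$ and $E_8$ the kernel is central whenever $4$ divides $N$ (Corollary \ref{periods}). We do not treat odd $\omega$. For Dynkin diagrams other than $D_{2k}$ we prove only that our conditions are sufficient, and we do not know whether the criterion by split-generation holds in type $E$.

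The idea is to view the configuration as a deformation of the $\Z$-graded configuration with $\omega=2$. Following Cho, Hong and Lau \cite{CHL}, we turn each object into a matrix factorization of $W$ over the Koszul dual algebra. An iterated twist of $P_i$ is rigid, so its matrix factorization can also be written down directly, using higher homotopies in the sense of Eisenbud \cite{Ei}. If $W$ has no linear part, this description shows that the deformation changes the dimension of no morphism space between such objects. These dimensions replace the extreme degrees. In the other direction, a linear term of $W$ produces a contractible matrix factorization, which identifies two different iterated twists.

Section 2 fixes notation. In Section 3 we state two key lemmas and deduce the theorems. Section 4 constructs potentials in Dynkin type, Sections 5 and 6 prove the key lemmas, and Section 7 deals with extended Dynkin trees. Applications are given in Section 8.

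\section{Preliminaries}

Throughout, $\kk$, $N$ and $\omega$ are as above, and $\Gamma$ is one of the trees in Theorems \ref{thm1} and \ref{thm2}. The category $\D$ is the homotopy category of a pretriangulated $\Z/N$-graded dg category. We put $\Hom^*(X,Y)=\bigoplus_{p\in\Z/N}\Hom(X,Y[p])$ and $\langle X,Y\rangle=\dim\Hom^*(X,Y)$. For $A_\infty$-algebras and twisted complexes we refer to \cite{Se}; Koszul signs are suppressed.

\begin{definition}
An object $P$ is \emph{$\omega$-spherical} if $\Hom^*(P,P)\cong\kk[\theta]/(\theta^2)$ with $\deg\theta=\omega$ and, for every $X$, composition $\Hom^*(X,P)\times\Hom^*(P,X)\to\Hom^*(P,P)/\kk\cdot\mathrm{id}$ is a perfect pairing of finite-dimensional spaces. Such objects $P_i$, $i\in\Gamma_0$, form a \emph{$\Gamma$-configuration} if $\langle P_i,P_j\rangle$ equals $1$ for adjacent vertices and $0$ for distinct non-adjacent ones.
\end{definition}

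The twists $t_iX=\cone(\Hom^*(P_i,X)\otimes P_i\to X)$ define a homomorphism $\beta\mapsto t_\beta$ from $B_\Gamma=\langle s_i\rangle$ to the group $\Aut(\D)$ of isomorphism classes of autoequivalences. The conjugate $t_\beta t_it_\beta^{-1}$ is the twist along $t_\beta P_i$, and shifting an object does not change its twist \cite{ST}. An object is \emph{split-generated} by a set of objects if it is a summand of an object in the triangulated subcategory they generate. We write $\Lambda=\bigoplus P_i$. If $T\subseteq\Gamma_0$ spans a Dynkin diagram, $\Delta_T$ is the positive lift of its longest element.

Colour the vertices alternately black and white, and shift the $P_i$ so that the morphisms from black to white vertices have degree $1$. Then $A=\Hom^*(\Lambda,\Lambda)$ has a basis consisting of even idempotents $e_i$, odd arrows $\gamma_{ij}$ and even loops $\theta_i$. We give them \emph{lengths} $0$, $1$ and $2$. The composite $P_i\to P_j\to P_i$ of two arrows is not invertible, so it is a nonzero multiple of $\theta_i$. Since $\Gamma$ is a tree, these multiples can be normalized at will, and $A$ is the zigzag algebra. We fix a strictly unital minimal $A_\infty$-structure $(m_k)_{k\ge2}$ on $A$ coming from the enhancement. The triangulated subcategory generated by $\Lambda$ is then the category of twisted complexes over $A$.

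Reducing degrees modulo $2$ changes neither the spaces $\Hom^*$ nor composition. In particular, two spherical objects which become isomorphic were already isomorphic up to shift. We therefore work with $\Z/2$-graded twisted complexes.

\subsection*{The graded model}
Let $A_0$ be the algebra $A$, $\Z$-graded by length and without higher products. Let $\C$ be its category of twisted complexes. The generators $S_i$ of $\C$ form a $\Gamma$-configuration of $2$-spherical objects. The Koszul dual of $A_0$ is the Ginzburg dg algebra $\bG$, freely generated by arrows $\gamma^\vee$ of degree $0$ and loops $\theta_i^\vee$ of degree $-1$, and $H^0\bG$ is the preprojective algebra $\Pi$. Koszul duality identifies $\C$ with the subcategory of $D(\bG)$ generated by the simple modules. The following standard facts hold for every tree.
\begin{itemize}
\item[(C1)] $\C$ has a bounded t-structure whose heart consists of the finite-dimensional nilpotent $\Pi$-modules. The spaces $e_iH^p(Y)$ are not changed by $t_j$ for $j\ne i$.
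\item[(C2)] For a module $M$, the space $\Hom^p(S_i,M)$ vanishes unless $0\le p\le2$, and $\Hom^2(S_i,M)\cong\Hom(M,S_i)^*$. The Euler form is the Cartan form. Hence, in the spectral sequence $\Hom^p(S_i,H^qY)\Rightarrow\Hom^{p+q}(S_i,Y)$, the column $p=1$ survives (compare \cite{IU}).
\item[(C3)] If $T$ spans a Dynkin diagram, then $t_{\Delta_T}[1]$ permutes the $S_j$ with $j\in T$. Indeed, write $\Delta_T=ws_j$. Then $t_jS_j=S_j[-1]$, and $t_wS_j$ is a module whose class is a simple root.
\end{itemize}

\begin{lemma}\label{recog}
Suppose that $S_o$ occurs exactly once as a composition factor of $H^*(Y)$, namely in $H^0(Y)$, and that $\Hom^p(S_j,Y)=0$ whenever $j\ne o$ and $p\ne1$. Then $Y\cong S_o$.
\end{lemma}
\begin{proof}
Let $a\le0\le b$ be the extreme degrees of $H^*(Y)$. By (C2), $\Hom^a(S_j,Y)=\Hom(S_j,H^aY)$ and $\Hom^{b+2}(S_j,Y)=\Hom(H^bY,S_j)^*$. So the socle of $H^aY$ and the top of $H^bY$ both equal $S_o$. Thus $a=b=0$, and a module whose top and socle are its only composition factor $S_o$ is simple.
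\end{proof}

We use two known results. First, the action on $\C$ is faithful in Dynkin type \cite{BT,NV}. Second, attach a new vertex $o$ to a vertex $j$ of $\Gamma$. Then the stabilizer in $B_\Gamma$ of the projective module at $o$, in the homotopy category of graded projectives over the enlarged zigzag algebra, is $B_{\Gamma\setminus\{j\}}$. This is a special case of the equality $H(S,1)=A_X$ of \cite[\S1.2]{OAI}, and it is needed only for Theorem \ref{thm2}.

\begin{propos}\label{graded}
Suppose that $t_\beta S_i$ is a shift of $S_i$ for every $i$. If $\Gamma$ is Dynkin, then $\beta$ is central. If $\Gamma$ is extended Dynkin, then $\beta=1$.
\end{propos}
\begin{proof}
In Dynkin type $\beta s_i\beta^{-1}$ and $s_i$ act in the same way on $\C$, so they are equal.

Let $\Gamma$ be extended Dynkin. Adjacent simples are shifted by the same amount, so $t_\beta S_i=S_i[s]$ for all $i$. Attach $o$ to $j$ and put $Y=t_\beta S_o$. For $i\in\Gamma_0$ the space $\Hom^p(S_i,Y)$ vanishes unless $p=1-s$. If $s\ne0$, then $\Hom^1(S_i,H^0Y)=0$ by (C2), so the class of $H^0Y$ pairs non-negatively with every simple root of $\Gamma$. But its pairing with the null root $\delta$ of $\Gamma$ equals $-\delta_j<0$. Hence $s=0$, and $Y\cong S_o$ by Lemma \ref{recog}. The internal grading of the single copy of $S_o$ is not changed by the twists, so $\beta\in B_{\Gamma\setminus\{j\}}$ by \cite{OAI}. This holds for all $j$, and these subgroups have trivial intersection \cite{vdL}.
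\end{proof}

\subsection*{Weights}
An element of $A$ of length $\ell$ is given \emph{weight} $-\ell$, and $\gamma^\vee,\theta_i^\vee$ are given weights $1,2$. Then $m_2$ preserves weights, while $m_k$ raises them by at least $k-2$. A twisted complex $X$ is \emph{filtered} if its summands carry weights such that its differential has only components of weight $\ge0$. The weight zero part is a twisted complex $\gr X$ over $A_0$, and the morphism complex $\hom(X,Y)$ is filtered with associated graded $\hom(\gr X,\gr Y)$.

The cone formulas for $t_i^{\pm1}$ make $t_\beta P_j$ a filtered twisted complex with $\gr t_\beta P_j=t_\beta S_j$. So $\langle P_i,t_\beta P_j\rangle\le\langle S_i,t_\beta S_j\rangle$.

\begin{definition}
The configuration is \emph{standard} if $\langle P_i,t_\beta P_j\rangle=\langle S_i,t_\beta S_j\rangle$ for all $i$, $j$ and $\beta$.
\end{definition}

The next lemma also applies to the filtered matrix factorizations of Sections 5 and 7, whose morphism complexes are complete and have weights bounded below.

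\begin{lemma}\label{rigid}
If $\gr X$ and $\gr Y$ are homotopy equivalent by a homogeneous map and $\Hom^{\rm odd}(\gr X,\gr X)=0$, then $X$ and $Y$ are homotopy equivalent.
\end{lemma}
\begin{proof}
Extend the equivalence to a closed map, one weight at a time. The obstructions are odd classes, so they vanish. The cone of the resulting map has contractible associated graded, so its endomorphism complex is acyclic.
\end{proof}

\subsection*{Potentials}
A \emph{model} is a dg algebra $\bB=\kk^{\Gamma_0}\oplus\bB_{>0}$ in degrees $\le0$, graded by weight with finite-dimensional weight spaces, together with two pieces of data:
\begin{itemize}
\item a weight-preserving quasi-isomorphism $\bG\to\bB$;
\item a homomorphism from a polynomial ring $Z$ to the centre of $\bB$, sending the variables to homogeneous cocycles of even degree and positive weight.
\end{itemize}
Hats denote completion by weight, and $\m$ is the maximal ideal of $\widehat Z$. We write $A\otimes\bB$ for the span of the tensors whose endpoints match. It contains the canonical element $\tau_0=\sum\gamma\otimes\gamma^\vee+\sum\theta_i\otimes\theta_i^\vee$ of degree $1$ and weight $0$. The complex $(A_0\otimes\bB,\,d+[\tau_0,-])$ computes $\HH^*(\bB)$.

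\begin{definition}
An element $W\in\m$ is a \emph{potential} of the configuration if there is an odd element $\tau\in A\otimes\widehat\bB$, equal to $\tau_0$ up to terms of positive weight, such that
\begin{equation}\label{mc}
d\tau+\sum_{k\ge2}m_k(\tau,\dots,\tau)=1\otimes W .
\end{equation}
We write $\oW$ for the image of $W$ in $\widehat\Pi=H^0\widehat\bB$.
\end{definition}

For Dynkin $\Gamma$ we use the model of Section 4, in which $Z=\kk[x,y,U]$ and $U$ has degree $-2$. For extended Dynkin $\Gamma$ the map $\bG\to\Pi$ is a quasi-isomorphism \cite{EE}. Moreover, $\Pi$ is Morita equivalent to $\kk[u,v]\rtimes G$ for a finite group $G\subset SL_2(\kk)$, its centre is $R=\kk[u,v]^G=\kk[x,y,z]/(f)$, and $\Pi e_0$ is a maximal Cohen--Macaulay $R$-module with $e_0\Pi e_0=R$ \cite{CBH}. In this case we take $\bB=\Pi$ and $Z=\kk[x,y,z]$.

\section{Main results}

The theorems rest on the following statements, proved in Sections 4--7.

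\begin{propos}\label{exist}
If $\Gamma$ is Dynkin, then the configuration has a potential.
\end{propos}

\begin{propos}\label{dich}
If $\Gamma$ is extended Dynkin, then either the configuration has a potential, or conditions {\rm(1)} and {\rm(2)} of Theorem \ref{thm2} both hold.
\end{propos}

\begin{lemma}\label{nodrop}
A configuration with a potential $W\in\m^2$ is standard. In types $D_{2k}$, $E_7$ and $E_8$ it suffices that $\oW$ is the image of an element of $\m^2$.
\end{lemma}

\begin{lemma}\label{collapse}
Let $W$ be a potential, and suppose that $T=\Gamma_0\setminus\{i\}$ spans a Dynkin diagram. Let $L$ be a finite-dimensional nilpotent $\Pi$-module such that $\Hom^*_\C(S_j,L)=0$ for $j\in T$ and $e_iL/\oW e_iL$ is one-dimensional. Then $t_{\Delta_T}^2P_i$ is a shift of $P_i$.
\end{lemma}

We first work out what the conclusions of these two lemmas mean for the action. For a positive word $\beta$, let $\eta_\beta\colon Y\to t_\beta Y$ be the composite of the canonical maps $Y'\to t_jY'$. If $s_j$ occurs in $\beta$, then $\eta_\beta$ induces zero on $\Hom^*(P_j,-)$, since one of its factors does.

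\begin{lemma}\label{good}
Let the configuration be standard. Then the kernel of the action is central in Dynkin type and trivial in extended Dynkin type. Moreover, no $P_i$ is split-generated by the others.
\end{lemma}
\begin{proof}
Let $\beta$ be in the kernel and put $X=t_\beta S_i$. For every $Y=t_\alpha S_j$ we have
$$\langle Y,X\rangle=\langle P_j,t_{\alpha^{-1}\beta}P_i\rangle=\langle P_j,t_{\alpha^{-1}}P_i\rangle=\langle Y,S_i\rangle .$$
The pairing $\langle\,,\rangle$ is symmetric on spherical objects. Taking $Y=S_i$ gives $\langle S_i,X\rangle=2$. Taking $Y=t_iX$ then gives $\langle X,t_iX\rangle=\langle t_iX,S_i\rangle=2$. By the triangle defining $t_iX$, we have $\langle X,t_iX\rangle=6-2r$, where $r$ is the rank of the composition map
$$\Hom^*(S_i,X)\otimes\Hom^*(X,S_i)\longrightarrow\Hom^*(X,X).$$
So this map is surjective, and $\mathrm{id}_X$ factors through a sum of shifts of $S_i$. Both objects have local endomorphism algebras, so $X$ is a shift of $S_i$. Now apply Proposition \ref{graded}.

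Put $c=\prod_{j\ne i}s_j$. Suppose that $P_i$ is a summand of an $n$-fold extension of shifts of objects $P_j$ with $j\ne i$. The morphism $\eta_{c^n}\colon P_i\to t_c^nP_i$ is a composite of $n$ maps, each inducing zero on all these $\Hom^*(P_j,-)$, so it vanishes by the ghost lemma. On the other hand, its weight zero part $S_i\to t_c^nS_i$ induces an isomorphism on $e_iH^*$, so it is nonzero. The spectral sequence of $\hom(P_i,t_c^nP_i)$ degenerates because the configuration is standard. Hence $\eta_{c^n}\ne0$, a contradiction.
\end{proof}

\begin{lemma}\label{bad}
Let $T=\Gamma_0\setminus\{i\}$ span a Dynkin diagram, and suppose that $t_{\Delta_T}^2P_i$ is a shift of $P_i$. Then $[\Delta_T^2,s_i]$ is a nontrivial element of the kernel, and it is not central if $\Gamma$ is Dynkin. Moreover, $P_i$ is split-generated by the others.
\end{lemma}
\begin{proof}
The commutator acts trivially by the conjugation formula for twists. Let $j$ be a neighbour of $i$. If the commutator were trivial in $B_\Gamma$, then $\Delta_T^2$ would be central. As $S_i\cong t_jt_iS_j$, (C3) would give $t_{\Delta_T}^2S_i\cong S_i[-2]$, contradicting (C1). In Dynkin type the centre is generated by a positive word, so it contains no nontrivial commutator.

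By hypothesis, $\eta_{\Delta_T^2}\colon P_i\to t^2_{\Delta_T}P_i$ can be regarded as an element of $\Hom^*(P_i,P_i)$. It induces zero on $\Hom^*(P_j,P_i)\ne0$, so it is not invertible, and therefore it is nilpotent. It becomes invertible in the Verdier quotient by the objects $P_l$, $l\in T$. Hence $P_i$ vanishes in this quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Parts (1) and (2) follow from Lemmas \ref{nodrop} and \ref{good}, since $U$ maps to zero in $\Pi$. In part (3), the same lemmas show that $c_x=c_y=0$ implies the other two conditions. If $(c_x,c_y)\ne0$, then Lemma \ref{typeD} below provides a module as in Lemma \ref{collapse}, and both conditions fail by Lemma \ref{bad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{bad}, (1) implies (3). So by Proposition \ref{dich} we may assume that there is a potential $W$. If $W\in\m^2$, all three conditions hold by Lemmas \ref{nodrop} and \ref{good}.

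Let $W\notin\m^2$. For general linear forms $p,q$ in $x,y,z$ we have $(W,p,q)=\m$, and $p,q$ is a system of parameters of $\widehat R$. The finite-dimensional module $L=\widehat\Pi e_0/(p,q)$ has a Koszul resolution by copies of $\widehat\Pi e_0$. So it is orthogonal to $S_j$ for $j\ne0$. Also $e_0L/\oW e_0L=\widehat R/\m\widehat R=\kk$. By Lemmas \ref{collapse} and \ref{bad}, all three conditions fail.
\end{proof}

\section{Potentials in Dynkin type}

Let $\Gamma$ be Dynkin, with Coxeter number $h\ge3$, and let $R=\kk[u,v]^G=Q/(f)$ be its Kleinian singularity. Here $Q=\kk[x,y,z]$, and $f=z^2+g(x,y)$ has weight $2h$, weight being degree in $u,v$. Regard the non-free indecomposable summands $M_i$, $i\in\Gamma_0$, of the $R$-module $\kk[u,v]$ as graded matrix factorizations of $f$. Let $\bE$ be the endomorphism dg algebra of $M=\bigoplus M_i$. It is a $\Z$-graded algebra over $Q[U^{\pm1}]$, where the periodicity element $U$ has degree $-2$ and weight $2h$.

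We recall some classical facts \cite{Au,Yo}. The $M_i$ generate the category of matrix factorizations, and $H^0\bE=\Pi$. The arrows of $\Pi$ are the components of the Auslander--Reiten triangles $M_i\to\bigoplus_{j\sim i}M_j\to M_i$. The shift permutes the $M_i$ and changes weights by $h$, so $H^{-p}\bE$ lies in weights $\ge ph$. In types $D_{2k}$, $E_7$ and $E_8$ this permutation is trivial.

Let $\bB$ be the subalgebra of the truncation $\bE^{\le0}=(\cdots\to\bE^{-1}\to\ker d)$ spanned by the idempotents and by all elements of positive weight. It is quasi-isomorphic to $\bE^{\le0}$, and $Z=\kk[x,y,U]$ maps to its centre. The next lemma is essentially known (see \cite{KY,Bo} for the first assertion and \cite{LU} for the Hochschild cohomology). We include a proof because we need the central subalgebra $Z$.

\begin{lemma}\label{model}
The algebra $\bB$ is a model, and $Z\to\HH^{\rm even}(\bB)$ is surjective in positive weights.
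\end{lemma}
\begin{proof}
Choose homogeneous cocycles representing the arrows, and homogeneous elements bounding the relations. The latter are unique up to coboundaries, since $h>2$. This defines a map $\bG\to\bB$. The Koszul complex $\bB e_i\to\bigoplus_{j\sim i}\bB e_j\to\bB e_i$ is obtained, up to quasi-isomorphism, by taking morphisms between $M$ and an Auslander--Reiten triangle and truncating. So its only cohomology is the simple module $S_i$. Thus $\bB\otimes^L_\bG S_i\simeq S_i$ for all $i$, and $\bG\to\bB$ is a quasi-isomorphism by the graded Nakayama lemma.

The complex $A_0\otimes\bB$ vanishes above degree $2$. Its cohomology in degree $2$ is $\Pi/[\Pi,\Pi]$, with weights lowered by $2$. In characteristic zero this space is spanned by the idempotents \cite{MOV}, so it has no part of positive weight.

The bimodule $\bE/\bB$ has cohomology only in positive degrees, and $\bE=\bB[U^{-1}]$. Hence for $p\le0$
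$$\HH^p(\bB)\cong\HH^p(\bB,\bE)\cong\HH^p(\bE).$$
Put $K=\kk[U^{\pm1}]$. The two-term bimodule resolution of $K$ gives an exact sequence $\HH^p_K(\bE)\to\HH^p(\bE)\to\HH_K^{p-3}(\bE)$. By Dyckerhoff's theorem \cite{Dy}, the action of $Q[U^{\pm1}]$ identifies $\HH^*_K(\bE)$ with $Q[U^{\pm1}]/(f_x,f_y,f_z)$. This is concentrated in even degrees, and $f_z=2z$. So $Z$ surjects onto $\HH^p(\bB)$ for even $p\le0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Start with $\tau=\tau_0$ and $W=0$, and let $\Omega$ be the difference of the two sides of \eqref{mc}. It is even and has only components of positive weight. The $A_\infty$-relations, strict unitality and the centrality of $W$ give
\begin{equation}\label{bianchi}
d\Omega+\sum m_k(\tau,\dots,\tau,\Omega,\tau,\dots,\tau)=0 .
\end{equation}
So the component of $\Omega$ of lowest weight $n$ is a cocycle in $A_0\otimes\bB$. By Lemma \ref{model} it equals $1\otimes w+d\xi+[\tau_0,\xi]$, with $w\in Z$ and $\xi$ odd, both of weight $n$. Replacing $(\tau,W)$ by $(\tau-\xi,W+w)$ removes this component. The process converges by weight.
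\end{proof}

The coefficients $c_x,c_y,c_U$ are found in weights at most $2h$, so they involve only the $m_k$ with $k\le2h+2$.

\begin{lemma}\label{typeD}
Let $\Gamma=D_{2k}$ and $(c_x,c_y)\ne0$. Then for some end vertex $i$ the module $L=\Pi e_i$ satisfies the hypotheses of Lemma \ref{collapse}.
\end{lemma}
\begin{proof}
We may take $g=x(y-x^{k-1})(y+x^{k-1})$. The tangent lines of the three branches span the plane. So we can write $g=ab$, where $a$ is one of the three factors and $W(x,y,0)$ restricts to a local coordinate on $\{a=0\}$.

The matrix $\varphi=\left(\begin{smallmatrix}z&a\\ b&-z\end{smallmatrix}\right)$ gives a factorization $(\varphi,\varphi)$ of $f$. Its cokernel has rank one, so it is $M_i$ for an end vertex $i$. The stable endomorphism ring of $M_i$ is the quotient of $R$ by the entries of $\varphi$, that is, $e_i\Pi e_i=\kk[x,y]/(a,b)$. Its maximal ideal is generated by $\oW$.

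Since $M_i[1]\cong M_i$, the module $\Pi e_i$ is the cone of a map $\bB e_i[1]\to\bB e_i$. So it is orthogonal to $S_j$ for $j\ne i$.
\end{proof}

\begin{remark}
The same proof, applied to $g=x(y^2+x^{n-2})$ and to $g=y(y^2+x^3)$, shows that the kernel is not central in type $D_n$ with $n$ odd if $c_y\ne0$, and in type $E_7$ if $c_x\ne0$.
\end{remark}

\section{The proof of Lemma \ref{nodrop}}

Let $X=t_\beta P_j$. As in \cite{CHL}, consider the finitely generated projective $\widehat\bB$-module
$$F(X)=\hom(\Lambda,X)\otimes_{\kk^{\Gamma_0}}\widehat\bB,\qquad Dv=dv+\sum_{k\ge1}m_k(v,\tau,\dots,\tau).$$
The $A_\infty$-relations and \eqref{mc} give $D^2=W$, up to an overall sign which plays no role. So $F(X)$ is a filtered matrix factorization. It has two properties.
\begin{itemize}
\item Its reduction modulo $\widehat\bB_{>0}$ is the complex $\hom(\Lambda,X)$, with cohomology $\Hom^*(\Lambda,X)$.
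\item Its associated graded $(F_0,D_0)$ is the perfect dg $\bB$-module Koszul dual to $t_\beta S_j$. Hence $E=\End_\bB(F_0)$ has cohomology only in degrees $0$ and $2$, and $H^0E=\kk\cdot\mathrm{id}$.
\end{itemize}

Suppose first that $W\in\m^2$. Let $z_1,z_2,z_3$ be the variables of $Z$. Introduce central variables $\lambda_a$ of degree $2-\deg z_a\ge2$ and of weight opposite to that of $z_a$. We claim that there is a series $\sigma(\lambda)=\sum_{\alpha\ne0}\lambda^\alpha\sigma_\alpha$ with $\sigma_\alpha\in E$, of total degree $1$ and weight $0$, such that
$$\big(D_0+\sigma(\lambda)\big)^2=\sum_a\lambda_az_a .$$
We construct $\sigma_\alpha$ by induction on $|\alpha|$. At each step the coefficient of $\lambda^\alpha$ in the error is a cocycle of $E$ of degree $\le0$ and of positive weight. It is therefore a coboundary, and $\sigma_\alpha$ can be chosen to cancel it.

Write $W=\sum z_aW_a$ with $W_a\in\m$, and put $D'=D_0+\sigma(W_1,W_2,W_3)$. This series converges by weight, and $D'^2=W$. The factorizations $D$ and $D'$ have the same associated graded, so they are homotopy equivalent by Lemma \ref{rigid}. Their reductions modulo $\widehat\bB_{>0}$ thus have the same cohomology. Since $W_a\in\m$, the reduction of $D'$ equals that of $D_0$. Therefore $\langle P_i,X\rangle=\langle S_i,t_\beta S_j\rangle$ for all $i$.

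Now let $\Gamma$ be $D_{2k}$, $E_7$ or $E_8$, and let $\oW$ be the image of $W'\in\m^2$. Construct $D'$ from $W'$ as above. Let $J$ be the kernel of $\bB\to\Pi$. Modulo $J$, both $D$ and $D'$ are filtered matrix factorizations of $\oW$ over $\Pi$, with associated graded $F_0\otimes_\bB\Pi$. The previous argument applies once we know that this complex has no odd endomorphisms up to homotopy.

Since $M_i[1]\cong M_i$ for all $i$, the algebra $H^*\bE$ has an invertible element of degree $-1$ commuting with the idempotents. It freely generates $H^*J$ over $H^*\bB$ on either side. So tensoring with $J[-1]$ is an autoequivalence of $D(\bB)$ which fixes each indecomposable projective, and hence each simple module. It therefore fixes every iterated twist of a simple module, and $F_0\otimes_\bB J\simeq F_0[1]$. We obtain a triangle $F_0[1]\to F_0\to F_0\otimes_\bB\Pi$. It shows that
$$\End_\Pi(F_0\otimes_\bB\Pi)=\Hom_\bB(F_0,F_0\otimes_\bB\Pi)$$
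has cohomology only in even degrees. \qed

\section{The proof of Lemma \ref{collapse}}

Put $\Delta=\Delta_T$, and let $L'$ and $L''$ be the kernel and cokernel of $\oW\colon L\to L$. Each contains $S_i$ exactly once. We identify them in $\C$ and then show that they become isomorphic in $\D$.

The cone of $\oW$ is orthogonal to $S_j$ for $j\in T$. Hence $\Hom^p(S_j,L'')\cong\Hom^{p+2}(S_j,L')$. By (C2), $\Hom^*(S_j,L'')$ is concentrated in degree $0$ and $\Hom^*(S_j,L')$ in degree $2$. By (C1) and (C3), both $t_\Delta L''$ and $t_\Delta^{-1}L'$ satisfy the hypotheses of Lemma \ref{recog}. Thus
\begin{equation}\label{ident}
L'\cong t_\Delta S_i,\qquad L''\cong t_\Delta^{-1}S_i .
\end{equation}
In particular, both modules admit gradings by weight.

By a \emph{curved module} we mean a $\Z/2$-graded finite-dimensional nilpotent $\Pi$-module $V$ with an odd endomorphism $\partial$ such that $\partial^2=-\oW$. Let $\bar\tau$ be the image of $\tau$ in $A\otimes\widehat\Pi$. By \eqref{mc} and strict unitality,
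$$\Tw(V)=\big(V\otimes_{\kk^{\Gamma_0}}\Lambda,\ \partial+\bar\tau\big)$$
is a twisted complex. It is one-sided because $\partial$ and the arrows generate a nilpotent algebra of operators on $V$. On $\Pi$-linear maps the differential $m_1$ is the commutator with $\partial$. So $\Tw$ sends contractible curved modules to zero, and it sends short exact sequences to triangles. The modules $L'$ and $L''$ are curved with $\partial=0$. By \eqref{ident} and Lemma \ref{rigid},
$$\Tw(L')\cong t_\Delta P_i,\qquad\Tw(L'')\cong t_\Delta^{-1}P_i .$$

Let $V=L\oplus L$, where $\partial$ maps the even copy to the odd one by $-\oW$, and the odd copy to the even one by the identity. It has curved submodules
$$V'=L'\oplus0\ \subset\ V''=L\oplus\oW L\ \subset\ V .$$
Both $V$ and $V''/V'$ are contractible, since in each of them one component of $\partial$ is an isomorphism. The quotient $V/V''$ is $L''$, placed in odd degree. Hence
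$$\Tw(L')\cong\Tw(V'')\cong\Tw(V/V'')[-1]\cong\Tw(L'').$$
So $t_\Delta P_i$ and $t_\Delta^{-1}P_i$ are isomorphic as $\Z/2$-graded twisted complexes, and they are isomorphic up to shift in $\D$. \qed

\section{Extended Dynkin trees}

We now prove Proposition \ref{dich}. The new feature is that $\Pi$ has nontrivial deformations of positive weight. By the computation of the Hochschild cohomology of $\kk[u,v]\rtimes G$ \cite{Fa},
\begin{equation}\label{hh2}
\HH^2(\Pi)=R\cdot\partial_u\wedge\partial_v\ \oplus\ (\text{classes of weight }-2),
\end{equation}
where $\partial_u\wedge\partial_v$ also has weight $-2$.

Put $\tau=\sum\gamma\otimes\gamma^\vee$, with coefficients in the completed path algebra on the arrows $\gamma^\vee$. By parity,
$$\sum_km_k(\tau,\dots,\tau)=\sum_i\big(e_i\otimes w_i+\theta_i\otimes r_i\big).$$
Here $r_i$ is the preprojective relation plus longer paths, and $w_i$ has no constant term. Let $\Pi'$ be the quotient by the closed ideal generated by the $r_i$. Setting $d\theta_i^\vee=r_i$ gives a filtered deformation of $\widehat\bG$ with $H^0=\Pi'$. Since $\bG$ has cohomology only in degree $0$, we get $\gr\Pi'=\Pi$. The identity \eqref{bianchi}, applied over $\Pi'$ to $\Omega=\sum e_i\otimes w_i$, shows that $w=\sum w_i$ is central in $\Pi'$.

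\subsection*{The case $w\ne0$}
Identify $\Pi'$ with $\widehat\Pi$ as a filtered bimodule over $\kk^{\Gamma_0}$. Suppose that the two products first differ in weight $n>0$, by a Hochschild cocycle $\mu$. The lowest term $\bar w$ of $w$ is a nonconstant element of $R$. Since $w$ is central, $\mu(\bar w,p)=\mu(p,\bar w)$ for all $p\in R$.

By \eqref{hh2}, the class of $\mu$ is $\varphi\,\partial_u\wedge\partial_v$ for some $\varphi\in R$. So $\varphi\cdot(\partial_u\bar w\,\partial_vp-\partial_v\bar w\,\partial_up)=0$ for all $p\in R$, which forces $\varphi=0$. Thus $\mu$ is a coboundary, and changing the identification removes it. In the limit we obtain an isomorphism $\Pi'\cong\widehat\Pi$ inducing the identity on associated graded algebras. It takes $w$ to an element of $\widehat R$, and any lift of this element to $\widehat Z$ is a potential.

\subsection*{The case $w=0$}
The formula of Section 5 now defines a $\Z/2$-graded complex $F(X)$ of projective $\Pi'$-modules. The functor $X\mapsto H^*F(X)$ is cohomological and sends $P_j$ to the simple module at $j$. So $e_iH^*F$ vanishes on $P_j$ for $j\ne i$ but not on $P_i$. This proves condition (2).

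Let $I\subset\Pi$ be the ideal generated by $x,y,z$. As $\Pi$ has projective dimension $2$ as a bimodule, $\HH^2(\Pi,\Pi/I)=\HH^2(\Pi)/(x,y,z)$. By \eqref{hh2} this vanishes in positive weights. So the projection $\Pi\to\Pi/I$ lifts, one weight at a time, to a filtered homomorphism $\Pi'\to\Pi/I$.

Let $X=t_\beta P_j$ and $F_0=\gr F(X)$. As in Section 5, the elements $x,y,z$ act on $F_0$ null-homotopically. So each $H^p=H^p(F_0)$ is a $\Pi/I$-module, hence a $\Pi'$-module, and its graded projective resolution lifts to a filtered one over $\Pi'$.

The complex $F_0$ is built from these resolutions by the attaching maps $H^p[-p-1]\to F_0^{\le p-1}$ of its truncations. The obstructions to lifting such a map lie in $\Hom^{p+2}(H^p,F_0^{\le p-1})$, which vanishes because $\Pi$ has global dimension $2$. By induction on $p$ we get a bounded filtered complex $F'$ of projective $\Pi'$-modules with $\gr F'\simeq F_0$ and $H^p(F')=H^p$. Lemma \ref{rigid} gives $F(X)\simeq F'$ as $\Z/2$-graded complexes. Consequently
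$$\dim e_iH^*F(t_\beta P_j)=\dim e_iH^*(t_\beta S_j)\qquad\text{for all }i,j,\beta .$$
If $\beta$ acts trivially on $\D$, the left side is $\delta_{ij}$, so $t_\beta S_j$ is a shift of $S_j$ for every $j$. Then $\beta=1$ by Proposition \ref{graded}. This proves condition (1). \qed

\section{Applications}

For $\Gamma=D_n,E_6,E_7,E_8$ let $(a,b,h)$ be, respectively,
$$(2,\,n-2,\,2n-2),\qquad(3,4,12),\qquad(4,6,18),\qquad(6,10,30).$$
Then $x$, $y$ and $U$ have weights $2a$, $2b$ and $2h$.

\begin{corollary}\label{periods}
Let $\Gamma$ be of type $D$ or $E$. If $N$ divides none of the numbers
$$a(\omega-2)+2,\qquad b(\omega-2)+2,\qquad h(\omega-2)+4,$$
then the kernel of the action is central for every $\Gamma$-configuration of $\omega$-spherical objects in $\D$. In types $D_{2k}$, $E_7$ and $E_8$ the third number may be omitted. In particular, in these types the kernel is central whenever $4\mid N$.
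\end{corollary}
\begin{proof}
Grade $A$ by length, and call $p-(\omega-2)n/2\in\Z/N$ the \emph{true degree} of an element or operation of degree $p$ and weight $n$. By our choice of shifts, each component of $m_k$ has even weight and true degree $2-k$. So the proof of Proposition \ref{exist} can be carried out in even weights, with $\tau$ of true degree $1$ and $W$ of true degree $2$. The true degrees of $x,y,U$ are $-a(\omega-2)$, $-b(\omega-2)$ and $-2-h(\omega-2)$. Under the hypothesis they differ from $2$, so Theorem \ref{thm1} applies. In types $D_{2k}$, $E_7$ and $E_8$ both $a$ and $b$ are even, so the first two numbers are congruent to $2$ modulo $4$.
\end{proof}

\begin{corollary}
Let $\Gamma$ be $E_7$ or $E_8$. If $\D$ contains objects $L_i$ with $\langle P_j,L_i\rangle=\delta_{ij}$, then the kernel of the action is central.
\end{corollary}
\begin{proof}
Apply the construction of Section 5 to the one-dimensional $A_\infty$-module $\Hom^*(\Lambda,L_i)$, and reduce modulo $J$. We get a matrix factorization of $\oW$ on the projective $\Pi$-module at $i$, concentrated in one parity. Its differential vanishes, so $\oW e_i=0$. Thus $\oW=0$, and Lemmas \ref{nodrop} and \ref{good} apply.
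\end{proof}

Finally, let $G\subset SL_2(\kk)$ be a non-cyclic finite group with McKay graph $\Gamma$. Let $\mathfrak n$ be the maximal ideal of $\kk[[u,v]]^G$, and let $0\ne W\in\mathfrak n$. Let $\D$ be the $2$-periodic category of $G$-equivariant matrix factorizations of $W$ generated by the objects $P_i=\kk^{\rm stab}\otimes\rho_i$, where $\rho_i$ runs over the irreducible representations. Since $W$ has order at least $4$ in $u,v$, the endomorphism algebra of $\kk^{\rm stab}$ is the exterior algebra on $\kk^2$ \cite{Dy}. So the $P_i$ form a $\Gamma$-configuration of even-dimensional spherical objects.

\begin{corollary}\label{mf}
The action of the affine braid group $B_\Gamma$ on this category is faithful if and only if $W\in\mathfrak n^2$.
\end{corollary}
\begin{proof}
The Koszul factorization of $W(u,v)-W(u',v')$ is an equivariant curved deformation of $\kk^{\rm stab}$ over $\kk[[u',v']]$, whose first-order part is tautological. Transferring it to a strictly unital equivariant minimal model gives a solution $\tau$ of \eqref{mc} with potential $\pm W$. The proof of Theorem \ref{thm2} shows that the action is faithful exactly when this potential lies in $\m^2$, that is, when $W\in\mathfrak n^2$.
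\end{proof}

\begin{thebibliography}{MOV}
\bibitem[Au]{Au} M. Auslander, \emph{Rational singularities and almost split sequences}, Trans. Amer. Math. Soc. 293 (1986).
\bibitem[Bo]{Bo} M. Booth, \emph{Singularity categories via the derived quotient}, Adv. Math. 381 (2021).
\bibitem[BT]{BT} C. Brav, H. Thomas, \emph{Braid groups and Kleinian singularities}, Math. Ann. 351 (2011).
\bibitem[CHL]{CHL} C.-H. Cho, H. Hong, S.-C. Lau, \emph{Noncommutative homological mirror functor}, Mem. Amer. Math. Soc. 271 (2021).
\bibitem[CBH]{CBH} W. Crawley-Boevey, M. Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. 92 (1998).
\bibitem[Dy]{Dy} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011).
\bibitem[Ei]{Ei} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).
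\bibitem[EE]{EE} P. Etingof, C.-H. Eu, \emph{Koszulity and the Hilbert series of preprojective algebras}, Math. Res. Lett. 14 (2007).
\bibitem[Fa]{Fa} M. Farinati, \emph{Hochschild duality, localization, and smash products}, J. Algebra 284 (2005).
\bibitem[IU]{IU} A. Ishii, H. Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, J. Differential Geom. 71 (2005).
\bibitem[KY]{KY} M. Kalck, D. Yang, \emph{Relative singularity categories I: Auslander resolutions}, Adv. Math. 301 (2016).
\bibitem[Ke]{Ke} A. Keating, \emph{Dehn twists and free subgroups of symplectic mapping class groups}, J. Topol. 7 (2014).
\bibitem[Ki]{Ki} Y. Kim, \emph{Calabi--Yau dimensions of monotone Fukaya summands from infinitesimal gradings}, arXiv:2611.23163.
\bibitem[LU]{LU} Y. Lekili, K. Ueda, \emph{Homological mirror symmetry for Milnor fibers of simple singularities}, Algebr. Geom. 8 (2021).
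\bibitem[MOV]{MOV} A. Malkin, V. Ostrik, M. Vybornov, \emph{Quiver varieties and Lusztig's algebra}, Adv. Math. 203 (2006).
\bibitem[NV]{NV} A. Nordskova, Y. Volkov, \emph{Faithful actions of braid groups by twists along ADE-configurations of spherical objects}, arXiv:1910.02401.
\bibitem[OAI]{OAI} OpenAI, \emph{Parabolic intersections in Artin groups}, preprint, September 2026, github.com/openai/math.
\bibitem[Se]{Se} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.
\bibitem[ST]{ST} P. Seidel, R. Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001).
\bibitem[vdL]{vdL} H. van der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.
\bibitem[Yo]{Yo} Y. Yoshino, \emph{Cohen--Macaulay modules over Cohen--Macaulay rings}, Cambridge University Press, 1990.
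\end{thebibliography}

\end{document}
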